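\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\prim}{\mathrm{prim}}

\title[Singular hyperplane sections and cyclic cubic fourfolds]{Highly singular hyperplane sections and cyclic cubic fourfolds}
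\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marquand and Viktorova constructed five irreducible divisors in the moduli space of smooth cubic fourfolds by prescribing the singularities of a hyperplane section, and showed by computer that none of them is a Hassett divisor. We give a short proof by hand. The dimension of each locus follows from the fact that the singular scheme of a suitable section spans its hyperplane. The same criterion, one dimension lower, shows that each divisor contains all cyclic cubic fourfolds, and a very general cyclic cubic fourfold is not special.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calC$ be the moduli space of smooth complex cubic fourfolds. Its best known divisors are the \textit{Hassett divisors} $\calC_d$ of \cite{Has}. Their points are the \textit{special} cubic fourfolds, those with a nonzero primitive rational class of type $(2,2)$. These divisors are central to the rationality problem \cite{Has,KKPY}, so when a geometric condition cuts out a divisor in $\calC$, one wants to know whether it is among them.

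A negative answer has been established in a handful of cases. Ranestad--Voisin \cite{RV} treated the divisor of cubics apolar to a Veronese surface through its singularities, and Sammarco \cite{Sam} gave a further example by related methods. Other divisors from \cite{RV} were handled by Addington--Auel \cite{AA} and Costa--Harvey--Kedlaya \cite{CHK}, who computed zeta functions in positive characteristic.

This paper concerns the examples of Marquand--Viktorova \cite{MV26}. For a combination of singularities $K$, let $D_K\subset\calC$ be the closure of the set of cubic fourfolds having a hyperplane section whose singularities are exactly $K$. We give new proofs of their three main results.

\begin{theorem}[{\cite[Theorem 1.1]{MV26}}]\label{thm: one}
Each of $D_{E_6}$ and $D_{D_6}$ is an irreducible divisor in $\calC$, and neither is a Hassett divisor.
\end{theorem}

When the section $Y$ has several singular points, its \textit{defect} $\sigma(Y)=\operatorname{rank}\Cl(Y)-1$ also plays a role (see \cite{MV25}).

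\begin{theorem}[{\cite[Theorem 1.2]{MV26}}]\label{thm: two}
The locus $D_{D_4+2A_1}$ has exactly two irreducible components $D^0_{D_4+2A_1}$ and $D^1_{D_4+2A_1}$, coming from sections of defect $0$ and $1$. The second is $\calC_8$. Each of $D_{D_5+A_1}$, $D_{D_4+A_2}$ and $D^0_{D_4+2A_1}$ is an irreducible divisor which is not a Hassett divisor.
\end{theorem}

\begin{proposition}[{\cite[Proposition 1.3]{MV26}}]\label{prop: three}
No Hassett divisor contains $D_{T_{333}}$, which is an irreducible subvariety of codimension $2$ in $\calC$.
\end{proposition}

The proof in \cite{MV26} uses a computer twice. The dimensions come from rank computations in \texttt{Magma}, followed by seven counts of parameters and coordinate changes. The non-Hassett statements come from the Frobenius polynomials of six examples, found by counting points over $\mathbb F_{2^m}$ for $m\leq 11$.

We replace both steps by one criterion. Let $X=V(f+zq)$ be a smooth cubic and let $Y=V(f)$ be its section by $z=0$. Moving the hyperplane changes $f$, to first order, by $\ell q$ with $\ell$ linear. Since $X$ is smooth, $q$ is a unit at the singular points of $Y$. So if the singular scheme of $Y$ lies in no hyperplane, every such motion deforms the singularities nontrivially. For cubic fourfolds this gives the dimension of $D_K$. For cubic threefolds it shows that a general one has a hyperplane section with an $A_4$ point. The associated \textit{cyclic} cubic fourfold, the triple cover of $\bP^4$ branched along the threefold, then has a section with an $E_8$ point, and so lies on both $D_{E_6}$ and $D_{D_6}$. The other loci are reached in the same way:

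\begin{theorem}\label{thm: cyclic}
Every smooth cyclic cubic fourfold lies on each of the loci
\[
D_{E_6},\quad D_{D_6},\quad D_{D_5+A_1},\quad D_{D_4+A_2},\quad D^0_{D_4+2A_1},\quad D_{T_{333}}.
\]
\end{theorem}

This gives all the non-Hassett statements at once, because a very general cyclic cubic fourfold is not special. That fact is known: it follows from the period map of Allcock--Carlson--Toledo \cite{ACT} and Looijenga--Swierstra \cite{LS}, and is recorded in terms of the variety of lines in \cite[Section 3]{BCS}. We include a short proof.

Two other ingredients are borrowed, and we reprove what we need of them. The normal forms of Section \ref{sec: prelims} are essentially those of \cite[Proposition 2.8]{MV26}, which rest on Viktorova's classification \cite{Vik}. The map $\ell\mapsto\ell q$ appears in \cite[Lemma 3.8]{LSV}, and its injectivity is what \cite[Proposition 3.3]{MV26} checks by machine. Unlike the computations of \cite{MV26}, our argument does not produce explicit non-special cubics over $\bQ$.

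\subsection*{Outline}
Section \ref{sec: prelims} describes the singular cubic threefolds involved. Section \ref{sec: construction} proves the spanning criterion and finds the dimension of $D_K$. Section \ref{sec: main} treats cyclic cubic fourfolds and completes the proofs.

\section{Preliminaries}\label{sec: prelims}

We work over $\bC$. A \textit{$K$-cubic} is a cubic hypersurface whose singularities are exactly the combination $K$. We only meet $ADE$ singularities and the threefold singularity $T_{333}$, which is given by $x^2+c(y,u,v)$ with $c$ a smooth ternary cubic. Each has a quasihomogeneous equation of weight $1$. We use three standard facts.

\begin{itemize}
\item[(F1)] \cite[\S16]{AGV} Consider a germ $xy+h_3(u,v)+h_4(u,v)+\cdots$, with $h_i$ homogeneous of degree $i$. It is $D_4$ if and only if $h_3$ has three distinct factors. It is $D_k$ for some $k\geq5$ if and only if it is isolated and $h_3$ has a double and a simple factor. If it is $E_k$, then $h_3$ is a nonzero cube. When $h_3\neq0$ and $u^2\mid h_3$, it is $D_5$ or $E_6$ if and only if $u\nmid h_4$.

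\item[(F2)] \cite[\S12]{AGV} Adding terms of weight greater than $1$ to a quasihomogeneous equation of an $ADE$ or $T_{333}$ singularity does not change its type.

\item[(F3)] Let $h$ be such an equation, with Tjurina algebra $T=\calO/(h,\partial h)$. A deformation $h_t$ of the germ is induced from the miniversal one by a holomorphic map to $(T,0)$, whose differential is given by the classes of the derivatives $\partial_th_t$ \cite[\S II.1]{GLS}. The fibres having a singular point with the same Milnor number as $h$ are those over the subspace $N\subset T$ spanned by the monomials of weight at least $1$ \cite{Var}, and they have the same type as $h$. For $A_k,D_k,E_k$ we have $\dim T=k$ and $N=0$. For $T_{333}$ we have $\dim T=8$, and $N$ is the line $\fm^3T$, where $\fm$ is the maximal ideal.
\end{itemize}

\begin{definition}
Let $Y$ be a cubic with only such singularities. We write $Z_Y\subset Y$ for the finite subscheme whose local rings are the algebras $T/N$. It is cut out by the partial derivatives of the equation of $Y$, together with $\fm^3$ at a $T_{333}$ point. We say that $Z_Y$ \textit{spans} if it is contained in no hyperplane.
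\end{definition}

Take coordinates $w,x,y,u,v$ on $\bP^4$ and put $p=[1:0:0:0:0]$. Suppose that a cubic threefold $Y$ has a point of type $D_k$ or $E_k$. We may place it at $p$, with tangent cone $xy=0$. After absorbing all terms divisible by $xy$ into $wxy$, the equation of $Y$ becomes
\begin{equation}\label{eq: form}
f=wxy+g(u,v)+xA(x,u,v)+yB(y,u,v),
\end{equation}
with $g$ cubic and $A,B$ quadratic. Set $a=A(0,u,v)$ and $b=B(0,u,v)$, and consider the affine plane curves
\[
C_A:\ g(u,v)+A(1,u,v)=0,\qquad C_B:\ g(u,v)+B(1,u,v)=0 .
\]

\begin{lemma}\label{lem: sing}
Let $Y=V(f)$ with $f$ as in \eqref{eq: form}.
\begin{enumerate}
\item The germ of $f$ at $p$ is equivalent to $xy+g-ab+(\text{terms of degree}\geq5\text{ in }u,v)$.
\item If $p$ is an isolated singularity, every other singular point of $Y$ lies on exactly one of the hyperplanes $y=0$ and $x=0$. These points correspond, with their types, to the singular points of $C_A$ and of $C_B$ respectively.
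\item If $C_B$ is singular at a given point, a change of coordinates preserving the shape \eqref{eq: form} and the forms $g,A$ moves that point to the origin, and then $B=b$. The same holds with $A$ and $B$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $w=1$. The solution of $f_x=f_y=0$ is $x=-b$, $y=-a$, up to terms of degree at least $3$ in $u,v$. Substitute it into $f$ and apply the splitting lemma.

(2) Singular points satisfy $f_w=xy=0$. On the plane $x=y=0$ the partial derivatives of $f$ do not involve $w$, so a second singular point there would give a singular line through $p$. In the chart $y=1$ we have $f=xw'+g+B(1,u,v)$, where $w'=w+A$ is a coordinate. The chart $x=1$ is symmetric.

(3) Substitute $u+\alpha y$ and $v+\beta y$ for $u$ and $v$, and absorb the new multiples of $xy$ into $wxy$. This translates $C_B$. The curve is singular at the origin exactly when $B=b$.
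\end{proof}

The next lemma is a special case of \cite[Theorem 1.1]{MV25}.

\begin{lemma}\label{lem: defect}
A $(D_4+2A_1)$-cubic threefold has defect $0$ if its nodes lie on different hyperplanes of the tangent cone at the $D_4$ point, and defect $1$ otherwise. In particular, the defect is locally constant in families of such cubics.
\end{lemma}

\begin{proof}
Solving for $w$ identifies $Y\cap\{xy\neq0\}$ with $\bC^*\times\bC^2$. This has trivial class group, and its units modulo constants have rank $1$. Its complement is the union of the cones over the closures of $C_A$ and $C_B$. Hence $\sigma(Y)$ is the total number of components of the two curves, minus $2$. The curves are smooth at infinity, as $g$ has distinct factors. A plane cubic with at most one node and no other singularity is irreducible, while one with exactly two nodes is a line and a conic.
\end{proof}

From now on we treat $(D_4+2A_1)^0$ and $(D_4+2A_1)^1$ as separate types, with the superscript giving the defect. For six types $K$ we define an affine space $U_K$ of cubic forms by imposing linear conditions on \eqref{eq: form}:
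\[
\begin{array}{c|l@{\qquad\quad}c|l}
K&\text{conditions}&K&\text{conditions}\\ \hline
E_6&u^3\mid g& D_4+A_2& B=b,\ \ v^2\mid b\\
D_6&u^2\mid g,\ \ u\mid b& (D_4+2A_1)^0& B=b,\ \ A=a\\
D_5+A_1&u^2\mid g,\ \ B=b& (D_4+2A_1)^1& B=b,\ \ v\mid g,\ \ v\mid b
\end{array}
\]
For the seventh type, let $U_{T_{333}}$ be the space of cubic forms $wx^2+c(x,y,u,v)$.

\begin{proposition}\label{prop: forms}
For each of the seven types $K$, every $K$-cubic threefold has an equation in $U_K$ in suitable coordinates, and a general member of $U_K$ defines a $K$-cubic.
\end{proposition}

\begin{proof}
At a $T_{333}$ point the quadratic term has rank $1$, which gives an equation $wx^2+c$. Conversely, if $c(0,y,u,v)$ is smooth, then $p$ is the only singular point, and it has type $T_{333}$ by (F2).

For the other types, start from \eqref{eq: form}, exchanging $x$ and $y$ if necessary. The conditions on $g$ and $b$ in the left column come from (F1) and Lemma \ref{lem: sing}(1). The conditions $B=b$ and $A=a$ come from Lemma \ref{lem: sing}(2) and (3). If $C_B$ has a cusp at the origin, then $b$ is a square, which we take to be $v^2$. If $C_B$ has two singular points, it contains the line through them, which we take to be $v=0$. This proves the first claim.

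Now let $f\in U_K$ be general. By (F1) the point $p$ has the required type, except that for $K=D_6$ we must exclude a worse singularity. By semicontinuity of the Milnor number, one example is enough. Take
\begin{equation}\label{eq: D6}
f=wxy+xv^2+y^2v+x^3+y^3+u^2v .
\end{equation}
Put $w=1$ and give $x,y,u,v$ the weights $\frac35,\frac25,\frac25,\frac15$. The part of lowest weight is
\begin{equation}\label{eq: principal}
(x+yv-v^3)(y+v^2)+v^5+u^2v,
\end{equation}
so $p$ has type $D_6$ by (F2). The curves $u^2v+v^2+1=0$ and $u^2v+v+1=0$ are smooth, so \eqref{eq: D6} is a $D_6$-cubic.

It remains to examine $C_B$, and symmetrically $C_A$. If $B=b$ is not imposed, the constant term of $B(1,u,v)$ is free, so $C_B$ is smooth for general $f$. If $B=b$, Euler's formula gives $g+b=3g+2b=0$ at a singular point. Except in type $(D_4+2A_1)^1$, the general $g$ and $b$ are coprime, so the origin is the only singular point. It is a cusp in type $D_4+A_2$ and a node otherwise. In type $(D_4+2A_1)^1$, the curve $C_B$ is the line $v=0$ together with a general conic through the origin, and has two nodes.
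\end{proof}

\section{Construction of the divisors}\label{sec: construction}

Add a coordinate $z$ to obtain $\bP^5$. The space $\calC$ is the geometric quotient of the space of smooth cubic forms by $\GL(6)$, which acts with finite stabilisers. This section proves the following.

\begin{theorem}\label{thm: dimension}
For each of the seven types $K$, the locus $D_K$ is irreducible. Its codimension is $2$ for $K=T_{333}$ and $1$ otherwise. It contains every smooth cubic fourfold having a hyperplane section with an equation in $U_K$.
\end{theorem}

\subsection{Deformation theory of a hyperplane section}

A cubic $Y=V(f)\subset\bP^{n-1}$ with isolated singularities is always a hyperplane section of a smooth cubic. Indeed, for a general quadric $q$ the cubic $V(f+zq)\subset\bP^n$ is smooth away from $Y$ by Bertini's theorem. A point of $Y$ is singular on it exactly when it is singular on $Y$ and $q$ vanishes there.

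\begin{proposition}\label{prop: criterion}
Let $Y=V(f)\subset\bP^{n-1}$ be a $K$-cubic such that $Z_Y$ spans and has length $r\leq n+2$. Let $F=f+zq$ be smooth, and let $H=\{z=0\}$. Near $(F,H)$, the pairs $(F',H')$ for which $V(F')\cap H'$ is a $K$-cubic form a complex manifold. The projection $(F',H')\mapsto F'$ immerses it with codimension $r-n$ in the space of cubic forms on $\bP^n$.
\end{proposition}

\begin{proof}
Dehomogenise by a linear form that vanishes at no singular point of $Y$. Let $R=H^0(\calO_{Z_Y})$, and let $L\subset R$ be the image of the linear forms. Then $L$ contains $1$, generates the algebra $R$, and has dimension $n$ because $Z_Y$ spans. The chain $L\subset L^2\subset L^3\subset\cdots$ increases strictly until it reaches $R$. As $r\leq n+2$, we get $L^3=R$.

Write the nearby pairs as $F'=F+G$ and $H'=\{z=\ell\}$, with $\ell$ a linear form on $H$. By (F3), the deformations of the singular points of $Y$ give a holomorphic map germ $\psi$ to $\bigoplus T/N=R$, with differential
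\[
d\psi(G,\ell)=(G+\ell q)|_{Z_Y}.
\]
The singular points of a nearby section lie near those of $Y$, and the sum of the Milnor numbers near each point cannot increase. A nearby $K$-cubic has as many singular points as $Y$ and the same total Milnor number, so each singular point persists with its Milnor number. Hence, by (F3), the pairs in question are exactly the points of $\psi^{-1}(0)$.

Since $L^3=R$, the differential is surjective, so $\psi^{-1}(0)$ is a manifold of codimension $r$ in the space of pairs. Since $F$ is smooth, $q$ is a unit of $R$. So $d\psi(0,\ell)=0$ forces $\ell|_{Z_Y}=0$, and hence $\ell=0$. The projection is therefore an immersion. It forgets the $n$ coefficients of $\ell$, so its codimension is $r-n$.
\end{proof}

\begin{lemma}\label{lem: span}
For each of the seven types $K$, there is a $K$-cubic threefold $Y$ such that $Z_Y$ spans.
\end{lemma}

\begin{proof}
In each case we give a substitution, with values in a local algebra, which kills the equations of $Z_Y$ at $p$. It must then kill any linear form vanishing on $Z_Y$.

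\smallskip
\noindent\textbf{Case 1: $K\neq D_6,T_{333}$.} Take $f\in U_K$ general. The substitution
\[
(w,x,y)=(1,-b,-a)\quad\text{modulo }(g_u,g_v)+(u,v)^3
\]
kills all partial derivatives of \eqref{eq: form}. So a linear form vanishing on $Z_Y$ is
\begin{equation}\label{eq: linear}
\alpha x+\beta y,\qquad\text{with }\alpha b+\beta a\in\langle g_u,g_v\rangle .
\end{equation}
For $K=E_6$ we have $\langle g_u,g_v\rangle=\langle u^2\rangle$, and $a,b,u^2$ are independent, so $\alpha=\beta=0$. In the other four types $B=b$, so $[0:0:1:0:0]$ is a singular point and $\beta=0$. All four allow $g=u^2v$ and $b=v^2$, for which $g_u,g_v,b$ are independent. These forms are then independent for general $f$, so $\alpha=0$.

\smallskip
\noindent\textbf{Case 2: $K=D_6$.} Take the cubic \eqref{eq: D6}. Its partial derivatives are
\[
xy,\quad wy+v^2+3x^2,\quad wx+2yv+3y^2,\quad 2uv,\quad 2xv+y^2+u^2 .
\]
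They are killed by $(w,x,y)=(1,2v^3,-v^2)$ modulo $(u^2,uv,v^4)$. The five coordinates become $1,2v^3,-v^2,u,v$, which are independent.

\smallskip
\noindent\textbf{Case 3: $K=T_{333}$.} Take $f=wx^2+xyv+y^3+v^3+u^3$. Its partial derivatives and $\fm^3$ are killed by $(w,x)=(1,-yv/2)$ modulo $(y^2,u^2,v^2,yuv)$. The five coordinates become $1,-yv/2,y,u,v$, which are independent.
\end{proof}

\subsection{Proof of Theorem \ref{thm: dimension}}

\begin{proof}
Let $W_K$ be the affine space of forms $f+zq$ with $f\in U_K$. By Proposition \ref{prop: forms} and the Bertini argument above, a general member of $W_K$ is smooth and meets $z=0$ in a $K$-cubic. As $D_K$ is closed, it contains every smooth member of $W_K$. This is the last assertion.

Let $I_K$ be the set of pairs $(F,H)$ with $F$ smooth and $V(F)\cap H$ a $K$-cubic. By Proposition \ref{prop: forms}, it lies in the $\GL(6)$-orbit of $W_K\times\{z=0\}$ and contains the orbit of a dense Zariski open subset. Thus $\overline{I_K}$ is irreducible, and so is $D_K$. Moreover $I_K$ contains a Zariski open subset of $\overline{I_K}$ that is dense, hence dense in the classical topology.

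We may therefore compute the dimension of the image of $I_K$ near any one of its points. Choose a point whose section $Y$ is as in Lemma \ref{lem: span}. The length $r$ of $Z_Y$ is $7$ for $T_{333}$ and $6$ otherwise. For $D_4+2A_1$, nearby sections with these singularities have the same defect, by Lemma \ref{lem: defect}. So Proposition \ref{prop: criterion} with $n=5$ shows that the image of $I_K$ has codimension $r-5$ in the space of cubic forms. This image is $\GL(6)$-invariant, so $D_K$ has codimension $r-5$ in $\calC$.
\end{proof}

\begin{remark}
For $K=E_6,D_6,T_{333}$, the reduction to $U_K$ used only the germ at $p$. So $D_K$ is unchanged if the section is allowed to have further singular points.
\end{remark}

\section{Proof of the main theorems}\label{sec: main}

\subsection{Cyclic cubic fourfolds}

Let $\mathcal U$ be the space of smooth cubic forms $\phi(w,x,y,v,z)$. The smooth cyclic cubic fourfolds are the hypersurfaces $X_\phi=V(u^3+\phi)$ with $\phi\in\mathcal U$. We first prove the known result mentioned in the introduction.

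\begin{proposition}[cf.\ \cite{ACT,LS,BCS}]\label{prop: hodge}
For very general $\phi\in\mathcal U$, the fourfold $X_\phi$ is not special.
\end{proposition}

\begin{proof}
We use Griffiths' description of the cohomology of a smooth cubic fourfold $V(F)$ \cite{Gri}. Let $\Omega$ be the contraction of the volume form of $\bC^6$ with the Euler field. The class $\omega=\Res(\Omega/F^2)$ spans $H^{3,1}$. For a cubic form $G$, the class $\Res(G\Omega/F^3)$ lies in $H^{3,1}\oplus H^{2,2}_{\prim}$. Its second component $\rho(G)$ defines a surjection $\rho$ onto $H^{2,2}_{\prim}$ that vanishes on the Jacobian ideal of $F$.

Trivialise the cohomology of $X_\phi$ over a small ball in $\mathcal U$. The special fourfolds are the zeros of the countably many holomorphic functions $\lambda\cdot\omega$, where $\lambda$ is a nonzero primitive rational class. We must show that none of these vanishes identically. Suppose that one does. Then $\lambda$ has type $(2,2)$, and differentiating gives $\lambda\cdot\rho(G)=0$ for every cubic $G$ not involving $u$.

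Since $u^2$ lies in the Jacobian ideal, $H^{2,2}_{\prim}$ is spanned by the classes $\rho(G)$ and $\rho(uQ)$, with $G$ and $Q$ not involving $u$. Let $\zeta=e^{2\pi i/3}$. The automorphism $u\mapsto\zeta u$ multiplies $\Omega$ by $\zeta$, so it acts on the first kind of class by $\zeta$ and on the second by $\zeta^2=\bar\zeta$. Their spans are thus its two eigenspaces, which are complex conjugate. The real class $\lambda$ is orthogonal to the first, hence to both. The cup product on $H^{2,2}_{\prim}$ is nondegenerate, so $\lambda=0$, a contradiction.
\end{proof}

Next we apply the spanning criterion to the branch threefold.

\begin{proposition}\label{prop: surfaces}
For each $K'\in\{A_4,\ A_3+A_1,\ A_2+2A_1,\ D_4\}$, there is a nonempty classically open set of $\phi\in\mathcal U$ such that some hyperplane section of $V(\phi)$ is a $K'$-cubic surface.
\end{proposition}

\begin{proof}
By Proposition \ref{prop: criterion} with $n=r=4$, it suffices to find one $K'$-cubic surface $S=V(s)$ such that $Z_S$ spans. In coordinates $w,x,y,v$, take
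\[
\begin{array}{c|l|c}
K'&s&g+A(1,v),\quad g+B(1,v)\\ \hline
A_4& wxy+xv^2+y^2v+x^3+y^3& v^2+1,\quad v+1\\
A_3+A_1& wxy+(x+y)v^2+x^3& v^2+1,\quad v^2\\
A_2+2A_1& wxy+(x+y)v^2+v^3& v^3+v^2,\quad v^3+v^2\\
D_4& wx^2+xyv+y^3+v^3&
\end{array}
\]
The first three have the shape \eqref{eq: form} with $u$ left out, and the computations of Lemmas \ref{lem: sing} and \ref{lem: span} apply without that variable. Their germs at $p$ are equivalent to $xy+v^5$ (see \eqref{eq: principal}), $xy-v^4$ and $xy+v^3$. Their other singular points are nodes, given by the double roots in the last column. The fourth surface is singular only at $p$, where its part of lowest weight is $x^2+y^3+v^3$. So the types are as listed.

For $A_4$ and $D_4$, put $u=0$ in Cases 2 and 3 of Lemma \ref{lem: span} to see that $Z_S$ spans. For $A_3+A_1$, condition \eqref{eq: linear} leaves only the plane $x=y$, which misses the node $[0:0:1:0]$. For $A_2+2A_1$, no plane $\alpha x+\beta y=0$ contains both nodes $[0:1:0:0]$ and $[0:0:1:0]$.
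\end{proof}

\subsection{Proof of Theorem \ref{thm: cyclic} and conclusion}

\begin{proof}[Proof of Theorem \ref{thm: cyclic}]
If $S=V(s)$ is a hyperplane section of $V(\phi)$, then $Y=V(u^3+s)$ is a hyperplane section of $X_\phi$. The singular points of $Y$ are those of $S$. As in \cite{ACT}, adding $u^3$ turns $A_1,A_2,A_3,A_4,D_4$ into $A_2,D_4,E_6,E_8,T_{333}$ respectively. For the four types of Proposition \ref{prop: surfaces}, we normalise the equation of $Y$ using (F1) and Lemma \ref{lem: sing}.

\begin{itemize}
\item If $S$ has type $A_4$, then $Y$ has type $E_8$. We may take $g=u^3$, and then $u\mid ab$, say $u\mid b$. The equation lies in $U_{E_6}\cap U_{D_6}$.

\item If $S$ has type $A_3+A_1$, then $Y$ has type $E_6+A_2$. We may take $g=u^3$ and $B=b$. The equation lies in $U_{D_5+A_1}$.

\item If $S$ has type $A_2+2A_1$, then $Y$ has type $D_4+2A_2$. A plane cubic has at most one cusp, so $C_A$ and $C_B$ have one each. We may take $A=a$ and $B=b=v^2$. The equation lies in $U_{D_4+A_2}\cap U_{(D_4+2A_1)^0}$.

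\item If $S$ has type $D_4$, then $Y$ has type $T_{333}$.
\end{itemize}

Let $D_K$ be any of the six loci in the statement. By Theorem \ref{thm: dimension} and Proposition \ref{prop: surfaces}, the Zariski closed set $\{\phi\in\mathcal U: X_\phi\in D_K\}$ contains a nonempty classically open set. Since $\mathcal U$ is irreducible, it is all of $\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: one} and \ref{thm: two} and Proposition \ref{prop: three}]
Theorem \ref{thm: dimension} gives irreducibility and the codimensions. By Theorem \ref{thm: cyclic} and Proposition \ref{prop: hodge}, each locus other than $D^1_{D_4+2A_1}$ contains a non-special cubic fourfold, and so lies in no Hassett divisor.

Every form in $U_{(D_4+2A_1)^1}$ vanishes on the plane $x=v=0$. The cubic fourfolds containing a plane lie on the irreducible divisor $\calC_8$ \cite{Has}, so the divisor $D^1_{D_4+2A_1}$ equals $\calC_8$. In particular it differs from $D^0_{D_4+2A_1}$. By Lemma \ref{lem: defect}, the union of these two divisors is $D_{D_4+2A_1}$.
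\end{proof}

\end{document}
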